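\documentclass[a4paper,twoside,10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\keywords{Dirichlet $L$-functions, zeros of derivatives, vagrant zeros, Speiser's theorem, saddle point method, eta function, Selberg class}
\subjclass[2020]{11M06, 11M26, 30E15, 41A60}

\begin{document}

\title[Zeros of the derivatives of Dirichlet $L$-functions]{Zeros of the derivatives of Dirichlet $L$-functions\\ to the left of the critical line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} In this paper, we study the zeros of $L^{(k)}(s,\chi)$ uniformly in the order $k$ and in the primitive character $\chi$. A uniform asymptotic representation of this derivative is obtained. It is used to show that, apart from finitely many pairs $(\chi,k)$, the zeros in the left half-plane are simple, form a single chain along the real axis with gaps close to $2$, and are real when $\chi$ is real. This removes Y{\i}ld{\i}r{\i}m's vagrant zeros for derivatives of every order, extending a theorem of Akatsuka and Suriajaya for $k=1$. Under the generalised Riemann hypothesis, the same is true to the left of the critical line. We also treat the alternating zeta function, the $L$-functions of elliptic curves and the entire functions of the Selberg class.
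\end{abstract}
\maketitle

\section{Introduction and main results}\label{sec1}

The $L$-function of a primitive Dirichlet character $\chi$ modulo $q\ge 3$ is given for $s=\sigma+it$ with $\sigma>1$ by
\[
L(s,\chi)=\sum_{n=1}^\infty\frac{\chi(n)}{n^s}.
\]
It extends to an entire function and satisfies the functional equation
\begin{equation}\label{fe}
L(s,\chi)=\omega\,2^s\pi^{s-1}q^{\frac12-s}\Gamma(1-s)\sin\Big(\frac{\pi}{2}(s+\kappa)\Big)L(1-s,\overline\chi),
\end{equation}
where $|\omega|=1$ and $\kappa\in\{0,1\}$ is defined by $\chi(-1)=(-1)^\kappa$ (see, e.g., \cite[Chapter 10]{MV}). The sine produces the trivial zeros $-\kappa,-\kappa-2,\ldots$. The generalised Riemann hypothesis (GRH) asserts that there are no other zeros in the half-plane $\sigma<\frac12$.

The corresponding question for derivatives goes back to Speiser \cite{Speiser}, who showed that the Riemann hypothesis is equivalent to the absence of non-real zeros of $\zeta'(s)$ in $\sigma<\frac12$. Levinson and Montgomery \cite[Theorem 7]{LM} deduced from the Riemann hypothesis that each $\zeta^{(k)}(s)$ has only finitely many non-real zeros there. Such zeros do occur. Both $\zeta''(s)$ and $\zeta'''(s)$ have one conjugate pair in the left half-plane \cite{Y2}, and the computations of Farr and Pauli \cite{FP} indicate that the number of pairs grows with $k$.

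The zeros of $L^{(k)}(s,\chi)$ were investigated by Y{\i}ld{\i}r{\i}m \cite{Y1}. He proved that for each $k$ and $\varepsilon>0$, there is a $K=K(k,\varepsilon)$ such that the zeros with $\sigma<-\varepsilon$ and $|s|>q^K$ satisfy $|t|\le\varepsilon$. The zeros with $\sigma\le-\varepsilon$ and $|s|\le q^K$, which this result does not locate, he called vagrant. Akatsuka and Suriajaya \cite{AS} removed the vagrant zeros for $k=1$: with finitely many exceptional characters, the zeros of $L'(s,\chi)$ in $\sigma<0$ correspond one-to-one to the trivial zeros of $L(s,\chi)$ in that half-plane and lie close to them. Under GRH, $L'(s,\chi)$ has exactly one zero in $0<\sigma<\frac12$ if $\chi$ is even and $q\ge216$, and none if $\chi$ is odd and $q\ge23$ (see \cite[Theorem 1]{Y1}, and \cite{AS} for the converse). To our knowledge, no analogue of these results has been published for $k\ge2$, and the need for information on the trivial zeros of the higher derivatives is pointed out in \cite[\S4]{GS}. Chaubey, Khurana and Suriajaya \cite{CKS} extended the finiteness theorem of Levinson and Montgomery to the Selberg class, with constants that depend on both the function and $k$.

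Our purpose is to remove the vagrant zeros for all orders at once. When $k$ is comparable with $\log q$ or larger, the zeros of $L^{(k)}(s,\chi)$ are no longer small perturbations of the trivial zeros of $L(s,\chi)$, and we locate them by means of an asymptotic representation that is uniform in $k$, $q$ and $s$. Some notation is needed to state it. We fix a number $\Theta\in[\frac12,1]$ and consider the primitive characters for which
\begin{equation}\label{hyp}
L(s,\chi)\ne0\quad\text{for }\sigma>\Theta .
\end{equation}
This holds for every character when $\Theta=1$, and it is GRH for $L(s,\chi)$ when $\Theta=\frac12$. For a positive integer $k$, we write
\[
\Lambda=\log\big(q(|s-1|+k)\big),\qquad R=\frac{k}{\Lambda},
\]
and for $0<\varepsilon\le\frac12$, we denote by $\mathcal D_\varepsilon$ the set of those $s$ for which
\begin{equation}\label{region}
\sigma\le1-\Theta-\varepsilon+(1-\varepsilon)R .
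\end{equation}

The representation is given in Theorem \ref{thm1}. It says that differentiating $k$ times preserves the sine in \eqref{fe} but moves it to the right by about $R$.

\begin{theorem}\label{thm1} Let $0<\varepsilon\le\frac12$, let $k$ be a positive integer and let $\chi$ satisfy \eqref{hyp}. On the part of $\mathcal D_\varepsilon$ where $\Lambda$ is sufficiently large, there are holomorphic functions $N$ and $\vartheta$, with $N$ zero-free, such that
\begin{equation}\label{rep}
L^{(k)}(s,\chi)=N(s)\big(\sin\vartheta(s)+o(e^{|\Im\vartheta(s)|})\big)
\end{equation}
and
\[
\vartheta(s)=\frac\pi2(s+\kappa-R)+o(R),\qquad \vartheta'(s)=\frac\pi2+o(1),\qquad \Im\vartheta(s)=\frac\pi2t+o(1+|t|)
\]
as $\Lambda\to\infty$. The estimates are uniform in $\chi$, $k$ and $s$.
\end{theorem}

The next theorem is the main result of the paper. For $\Theta=1$, it is an unconditional description of all the zeros in the left half-plane.

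\begin{theorem}\label{thm2} Let $0<\varepsilon\le\frac12$. There is a constant $C=C(\Theta,\varepsilon)$ with the following property. If $\chi$ satisfies \eqref{hyp}, $k$ is a positive integer and $qk\ge C$, then the zeros of $L^{(k)}(s,\chi)$ in the half-plane $\sigma<1-\Theta$ are simple and can be arranged in a sequence $\rho_1,\rho_2,\ldots$ such that
\[
\Re\rho_1>-1-\Theta-\varepsilon,\qquad |\Im\rho_n|<\varepsilon,\qquad |\rho_n-\rho_{n+1}-2|<\varepsilon\quad(n\ge1).
\]
If $\chi$ is real, then all these zeros are real.
\end{theorem}

In particular, under GRH and apart from finitely many pairs $(\chi,k)$, the function $L^{(k)}(s,\chi)$ has at most one zero in the strip $0\le\sigma<\frac12$. If $\chi$ is real, it has no non-real zeros to the left of the critical line.

Our last theorem applies to the remaining pairs as well. For large $k$, it also reaches well beyond the line $\sigma=1-\Theta$.

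\begin{theorem}\label{thm3} Let $0<\varepsilon\le\frac12$. There is a constant $C=C(\Theta,\varepsilon)$ with the following property. Let $\chi$ satisfy \eqref{hyp}, let $k$ be a positive integer, and let $\rho$ be a zero of $L^{(k)}(s,\chi)$ that lies in the half-plane $\sigma<1-\Theta$ or in $\mathcal D_\varepsilon$. If $\Lambda\ge C$ at $s=\rho$, then $\rho$ is simple, $|\Im\rho|<\varepsilon$, and
\begin{equation}\label{loc}
|\rho+\kappa+2n-R|<\varepsilon(1+R)
\end{equation}
for some integer $n$. If $\chi$ is real, then $\rho$ is real.
\end{theorem}

The inequality $\Lambda<C$ bounds $q$, $k$ and $|\rho|$. Hence, over all characters and all orders together, there are only finitely many exceptional zeros. We remark that, according to the recent preprint \cite{OpenAI}, \eqref{hyp} holds for every character with $\Theta=\frac78$. That result makes our theorems unconditional in $\sigma<\frac18$; it is not used in the proofs.

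We prove Theorem \ref{thm1} in Section \ref{sec2}, and Theorems \ref{thm2} and \ref{thm3} in Section \ref{sec3}. In Section \ref{sec4}, the results are applied to the alternating zeta function, to elliptic curves and to the Selberg class. Section \ref{sec5} discusses their scope, and Appendix \ref{appa} contains two auxiliary estimates.

\section{Proof of the representation for the derivatives}\label{sec2}

In this section, we derive Theorem \ref{thm1} from Cauchy's formula by the saddle point method, in the manner of Hayman \cite{Hayman}. Saddle points were used by Ki \cite{Ki} for the high derivatives of the Riemann $\Xi$-function; here we need estimates that hold for every $k\ge1$. We work in the variable $w=1-s$, and in a setting that also covers the functions of Section \ref{sec4}.

Fix $d>0$ and put $A=\pi d/2$. We consider a family of entire functions $f$, each having a conductor $q\ge1$ and a factorisation $f=MP$. The factor $P$ belongs to a fixed finite set of exponential sums
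\[
P(u)=\sum_{j=0}^Jc_je^{ia_ju},\qquad -A=a_0<a_1<\cdots<a_J=A,\quad c_j\ne0 .
\]
With $u=x+iy$, we write
\[
\ell(u)=\log\big(q(|u|+2)^d\big),\qquad h(u)=\frac{M'(u)}{M(u)},\qquad h^*(u)=\overline{h(\overline u)} .
\]
We assume that the following hold uniformly in the family.
\begin{itemize}
\item[(H1)] $M$ is holomorphic and zero-free where $x>\Theta$ and $\ell(u)$ is sufficiently large. For each fixed $\delta>0$, as $\ell=\ell(u)\to\infty$ with $x\ge\Theta+\delta$,
\[
h(u)=\ell+o(\ell),\quad h(u)-h^*(u)=o(\ell/x),\quad \log|M(u)|+A|y|=(x-\tfrac12)\ell+o(x\ell).
\]
\item[(H2)] For each fixed $\delta>0$ and all complex $u$,
\[
\log|f(u)|\le\big(\max(x,\Theta)-\tfrac12+\delta\big)\ell(u)+\mathcal O_\delta\big(1+\max(x,0)\big).
\]
\item[(H3)] There is an $r\in(0,\frac1{20}]$ such that, when $\ell(u)$ is sufficiently large, $P(u)\ne0$ for $\Theta<x\le\Theta+5r$, and $|P(u)|\gg e^{A|y|}$ for $\Theta+r\le x\le\Theta+5r$.
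\end{itemize}

For the characters satisfying \eqref{hyp}, we take $d=1$ and $f(u)=\omega^{-1}L(1-u,\chi)$. By \eqref{fe}, we have $f=MP$ with
\begin{equation}\label{M}
M(u)=q^{u-\frac12}(2\pi)^{-u}\Gamma(u)L(u,\overline\chi)
\end{equation}
and
\begin{equation}\label{P}
P(u)=2\sin\big(A(1+\kappa-u)\big).
\end{equation}
The function $L(u,\overline\chi)$ has no zeros for $x>\Theta$, and partial summation gives $|L(u,\overline\chi)|\le2q|u|$ for $x\ge\frac12$. Thus (H1) and (H2) follow from Proposition \ref{propA1}. Condition (H3) holds if $r$ is so small that $(\Theta,\Theta+5r]$ contains no multiple of $\frac12$.

Returning to the general setting, for $k\ge1$ we put
\[
\Lambda=\log\big(q(|w|+k)^d\big),\qquad R=\frac k\Lambda,\qquad \Delta=\Re w+R-\Theta .
\]
We call $w$, or $s=1-w$, $\varepsilon$-admissible if
\begin{equation}\label{adm}
\Delta\ge\varepsilon(1+R),
\end{equation}
which is the inequality \eqref{region}. Implied constants may depend on $\Theta$, $\varepsilon$ and the family. The symbol $o$ refers to $\Lambda\to\infty$ and is uniform in $f$, $k$ and $w$. The gradient of $R$ with respect to $w$ has length at most $d/\Lambda^2$. Therefore, for large $\Lambda$, every point within distance $\varepsilon/4$ of an $\varepsilon$-admissible point is $\frac\varepsilon2$-admissible.

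We first locate the saddle points.

\begin{proposition}\label{prop1} Let $w$ be $\varepsilon$-admissible, let $\Lambda$ be large and let $-A\le a\le A$. Then
\begin{equation}\label{hbound}
\ell(w+z)=\Lambda+o(\Lambda),\quad h(w+z)=\Lambda+o(\Lambda),\quad h'(w+z)=o(\Lambda/\Delta)\quad\text{for }|z-R|\le\tfrac14\Delta .
\end{equation}
The equation
\begin{equation}\label{saddle}
z\big(h(w+z)+ia\big)=k
\end{equation}
has exactly one solution $z_a=z_a(w)$ in the disc $|z-R|\le\frac14\varepsilon R$. This solution is holomorphic in $w$, its imaginary part is a decreasing function of $a$, and, uniformly in $a$,
\begin{equation}\label{zbound}
z_a=R+o(R),\qquad \frac{\partial z_a}{\partial w}=o(1),\qquad \Im z_a+\Im z_{-a}=o(1+|\Im w|).
\end{equation}
\end{proposition}

\begin{proof} Let $|u-(w+R)|\le\frac12\Delta$. Then $\Re u\ge\Theta+\frac\varepsilon2$. Since $|w+R|\ge\Delta\ge\varepsilon(1+R)$, we also have $|u|+2\asymp|w+R|$ and
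\[
\frac{|w|+k}{\Lambda}\le|w|+R\ll|w+R|\le|w|+k .
\]
Hence $\ell(u)=\Lambda+\mathcal O(\log\Lambda)$, and (H1) gives $h(u)=\Lambda+o(\Lambda)$. Cauchy's estimate for $h-\Lambda$ completes the proof of \eqref{hbound}.

On the disc $|z-R|\le\frac14\varepsilon R$, the map $T(z)=k/(h(w+z)+ia)$ satisfies $T(z)=R+o(R)$ and $T'(z)=o(R/\Delta)=o(1)$. It is therefore a contraction of this disc into itself, and its fixed point is $z_a=R+o(R)$. The $z$-derivative of the left-hand side of \eqref{saddle} is $\Lambda+o(\Lambda)$, so the implicit function theorem applies and gives
\[
\frac{\partial z_a}{\partial w}=-\frac{z_ah'(w+z_a)}{\Lambda+o(\Lambda)}=o(1),\qquad \frac{\partial z_a}{\partial a}=-i\frac R\Lambda(1+o(1)).
\]
The second formula shows that $\Im z_a$ decreases.

It remains to prove the last estimate in \eqref{zbound}. Suppose first that $w$ is real. Then $z^*=\overline{z_{-a}}$ satisfies $z^*(h^*(w+z^*)+ia)=k$. Since $\Re(w+z^*)\gg R$, (H1) yields
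\[
z^*-T(z^*)=\mathcal O(R/\Lambda)\,|h(w+z^*)-h^*(w+z^*)|=o(1).
\]
As $T$ has Lipschitz constant $o(1)$, it follows that $z_a-z^*=o(1)$, which gives the estimate.

Now let $w$ be non-real. If $|\Im w|\ge R$, the estimate follows from $z_a=R+o(R)$. If $|\Im w|<R$, then on moving vertically from $w$ to $\Re w$, the quantity $\Lambda$ decreases by at most $\mathcal O(1/\Lambda)$ and $R$ increases. This segment is therefore $\varepsilon$-admissible, and $z_a(w)=z_a(\Re w)+o(|\Im w|)$. The estimate now follows from the real case.
\end{proof}

Since $z_a=R+o(R)$, the point $z_a$ does not depend on $\varepsilon$ once $\Lambda$ is large. We define
\[
\Phi_a=\Phi_a(w)=M(w+z_a)e^{ia(w+z_a)}\Big(\frac{k}{ez_a}\Big)^k .
\]
By \eqref{saddle}, the terms containing $\partial z_a/\partial a$ cancel when $\log\Phi_a$ is differentiated with respect to $a$. Consequently,
\begin{equation}\label{ratio}
\frac{\Phi_b}{\Phi_a}=\exp\bigg(i\int_a^b(w+z_\alpha)\,d\alpha\bigg),\qquad -A\le a,b\le A .
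\end{equation}
Furthermore, \eqref{hbound} and \eqref{zbound} imply that
\[
\log|\Phi_a|=\log|M(w+R)|-a\Im w+k\log\Lambda-k+o(k).
\]
We apply (H1) at $u=w+R$, noting that $k=R\Lambda\ll\Delta\Lambda$ and $\Re w+R\ll\Delta$. Writing $\Phi=\max_j|\Phi_{a_j}|$, we obtain
\begin{equation}\label{size}
\log\Phi=k\log\Lambda+(\Re w-\tfrac12)\Lambda+o(\Delta\Lambda).
\end{equation}

\begin{proposition}\label{prop2} If $w$ is $\varepsilon$-admissible, then
\begin{equation}\label{main}
f^{(k)}(w)=\sum_{j=0}^Jc_j\Phi_{a_j}(w)+o(\Phi).
\end{equation}
\end{proposition}

\begin{proof} Let $a=a_j$ and $G(u)=M(u)e^{iau}$. By \eqref{hbound}, \eqref{saddle} and Taylor's formula, for $|z-R|\le\frac14\Delta$ we have
\begin{equation}\label{taylor}
G(w+z)=G(w+z_a)\exp\Big(k\Big(\frac z{z_a}-1\Big)+E(z)\Big),\qquad E(z)=o(k)\Big|\frac z{z_a}-1\Big|^2 .
\end{equation}
Let $0<\theta_0\le\pi$, and suppose that the arc $z=z_ae^{i\theta}$, $|\theta|\le\theta_0$, lies in this disc. Integrating along the arc, we find
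\[
\frac{k!}{2\pi i}\int\frac{G(w+z)}{z^{k+1}}dz=\Phi_a\frac{k!\,e^k}{2\pi k^k}\int_{-\theta_0}^{\theta_0}\exp\big(k(e^{i\theta}-1-i\theta)+E(z_ae^{i\theta})\big)d\theta .
\]
If $E$ is replaced by $0$ and $\theta_0$ by $\pi$, the right-hand side becomes exactly $\Phi_a$. We have $k!\,e^kk^{-k}\ll\sqrt k$, $1-\cos\theta\ge\theta^2/5$ for $|\theta|\le\pi$, and $|e^E-1|\le|E|e^{|E|}$. The relative error caused by omitting $E$ is therefore at most
\[
o(k^{\frac32})\int_{-\infty}^{\infty}\theta^2e^{-k\theta^2/10}d\theta=o(1),
\]
uniformly for $k\ge1$. Thus
\begin{equation}\label{arc}
\frac{k!}{2\pi i}\int\frac{G(w+z)}{z^{k+1}}dz=\Phi_a\Big(1+o(1)+\mathcal O\big((\pi-\theta_0)\sqrt k\,e^{-k\theta_0^2/5}\big)\Big).
\end{equation}

Suppose first that $\Delta\ge10R$. Then the whole disc $|z|\le|z_a|$ lies in $|z-R|\le\frac14\Delta$. Taking $\theta_0=\pi$ in \eqref{arc} gives $G^{(k)}(w)=\Phi_a(1+o(1))$, and \eqref{main} follows on summing over $j$.

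Suppose now that $\Delta<10R$. By \eqref{adm}, we have $R>\varepsilon/10$, and so $k>\varepsilon\Lambda/10$ tends to infinity. Also, $\Re w+R=\mathcal O(R)$, and the error term in \eqref{size} is $o(k)$. Put $\theta_0=\varepsilon/10$ and $c=1-\cos\theta_0$, so that $0<c<\varepsilon$. Since $f$ is entire,
\begin{equation}\label{cauchy}
f^{(k)}(w)=\frac{k!}{2\pi i}\oint_{|z|=R}\frac{f(w+z)}{z^{k+1}}dz .
\end{equation}
On the part of the circle with $|\arg z|\le\theta_0$, we split $f$ into the terms $c_jG$. For each term, we deform the path into the arc $z_ae^{i\theta}$, $|\theta|\le\theta_0$, together with two segments of length $o(R)$. All these paths lie in $|z-R|\le\frac14\Delta$. On the segments, $z/z_a=e^{\pm i\theta_0}+o(1)$, so by \eqref{taylor} they contribute $\mathcal O(|\Phi_a|e^{-ck+o(k)})$. By \eqref{arc}, the arc contributes $c_j\Phi_a(1+o(1))$.

On the rest of the circle, \eqref{adm} shows that
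\[
\max(\Re(w+z),\Theta)\le\Re w+R-cR ,
\]
and we have $\ell(w+z)\le\Lambda+\mathcal O(1)$. We use (H2) with $\delta=c\varepsilon/20$, for which $\delta\Lambda\le ck/2$, and obtain
\[
\log|f(w+z)|\le(\Re w-\tfrac12)\Lambda+k-\tfrac12ck+o(k).
\]
Since $\log(k!R^{-k})=k\log\Lambda-k+o(k)$, comparison with \eqref{size} shows that this part of \eqref{cauchy} is $\mathcal O(\Phi e^{-ck/2+o(k)})$. This proves \eqref{main}.
\end{proof}

We finish the section by deducing Theorem \ref{thm1}. Assume that $P$ has the form \eqref{P} with $\kappa$ real, and put $F(s)=f(1-s)$,
\[
\xi=\frac12\int_{-A}^A(w+z_a)\,da,\qquad \vartheta(s)=A(1+\kappa)-\xi,\qquad N(s)=2(-1)^k\Phi_Ae^{-i\xi}.
\]
By \eqref{ratio}, we have $\Phi_{\pm A}=\frac12(-1)^kN(s)e^{\pm i\xi}$. Hence \eqref{main} becomes
\begin{equation}\label{repF}
F^{(k)}(s)=N(s)\big(\sin\vartheta(s)+o(e^{|\Im\vartheta(s)|})\big),
\end{equation}
and \eqref{zbound} gives
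\begin{equation}\label{theta}
\vartheta(s)=A(s+\kappa-R)+o(R),\qquad\vartheta'(s)=A+o(1),\qquad\Im\vartheta(s)=At+o(1+|t|).
\end{equation}
For Dirichlet $L$-functions, $A=\frac\pi2$ and $F(s)=\omega^{-1}L(s,\chi)$. Absorbing $\omega$ into $N$, we arrive at Theorem \ref{thm1}.

\section{Proof of the theorems on the zeros}\label{sec3}

In this section, we prove Theorems \ref{thm2} and \ref{thm3}. When $k$ is small compared with $\Lambda$, the representation \eqref{main} leaves out a thin strip along the line $\Re w=\Theta$, and we begin by showing that this strip contains no zeros. As in \cite[Theorem 7]{LM}, we argue by induction on $k$, using the sign of the real part of a logarithmic derivative. To keep the constants independent of $k$, we replace the Hadamard product by the local estimate of Proposition \ref{propA2}.

\begin{proposition}\label{prop3} Assume {\rm(H1)--(H3)}. There are constants $\varepsilon_0\in(0,\frac r2]$ and $\ell_0>0$ such that, for every $k\ge0$,
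\begin{equation}\label{strip}
f^{(k)}(w)\ne0\quad\text{if}\quad\Theta<\Re w\le\Theta+4r\quad\text{and}\quad\ell(w)\ge\ell_0+k/\varepsilon_0 .
\end{equation}
\end{proposition}

\begin{proof} Let $C_0$ be the absolute constant of Proposition \ref{propA2}, and fix a positive $\varepsilon_0<\min(r/2,1/d,r/(8C_0))$. We write $\ell=\ell(w)$, and first derive two estimates that hold uniformly for $0\le k\le\varepsilon_0\ell$ as $\ell\to\infty$.

The first one is
\begin{equation}\label{lower}
\log|f^{(k)}(w)|=k\log\ell+(\Re w-\tfrac12)\ell+o(\ell)\quad\text{for }\Theta+r\le\Re w\le\Theta+4r .
\end{equation}
For $k=0$, this follows from (H1) and (H3). For $k\ge1$, we have $\Lambda=\ell+\mathcal O(\log\ell)$, so that $R\le r$, and $w$ is $r$-admissible. By \eqref{zbound} and \eqref{ratio}, $\Phi_a=\Phi_0e^{ia(w+R)}(1+o(1))$. Therefore $\Phi\asymp|\Phi_0|e^{A|\Im w|}$, and \eqref{main} takes the form
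\[
f^{(k)}(w)=\Phi_0\big(P(w+R)+o(e^{A|\Im w|})\big).
\]
Now (H3) gives $|f^{(k)}(w)|\asymp\Phi$, and \eqref{lower} follows from \eqref{size}.

The second estimate is
\begin{equation}\label{upper}
\log|f^{(k)}(w+z)|\le k\log\ell+\big(\Re w-\tfrac12+\max(\Re z,0)+3\varepsilon_0\big)\ell
\end{equation}
for $\Theta<\Re w\le\Theta+r$ and $|z|\le2r$. For $k=0$, it follows from (H2) with $\delta=\varepsilon_0$. For $k\ge1$, we combine the same bound with Cauchy's inequality on the circle of radius $k/\ell\le\varepsilon_0$ about $w+z$, and use $k!(\ell/k)^k\le\ell^k$.

We now take $\ell_0$ large, independently of $k$, and prove \eqref{strip} by induction. The case $k=0$ is contained in (H1) and (H3). Let $k\ge1$, assume the assertion for $k-1$, and let $w$ satisfy the conditions in \eqref{strip}. If $\Re w\ge\Theta+r$, then $f^{(k)}(w)\ne0$ by \eqref{lower}.

If $\Re w<\Theta+r$, we consider $g(z)=f^{(k-1)}(w+z)$. For $|z|\le2r$, we have
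\[
\ell(w+z)\ge\ell-d\ge\ell_0+(k-1)/\varepsilon_0 .
\]
By the induction hypothesis, $g$ has no zeros in the half-disc $|z|\le2r$, $\Re z\ge0$. Put $K=(k-1)\log\ell+(\Re w-\frac12+3\varepsilon_0)\ell$. From \eqref{upper}, and from \eqref{lower} at the point $w+r$, we get
\[
\log|g(z)|\le K+\ell\max(\Re z,0)\quad(|z|\le2r),\qquad\log|g(r)|\ge K+\ell r-4\varepsilon_0\ell .
\]
Proposition \ref{propA2} then yields
\[
\Re\frac{f^{(k)}(w)}{f^{(k-1)}(w)}\ge\frac\ell2-\frac{4C_0\varepsilon_0\ell}{r}>0,
\]
and the induction is complete.
\end{proof}

\begin{proposition}\label{prop4} Assume {\rm(H1)--(H3)}, and put $\varepsilon_1=\varepsilon_0/8$. If $k\ge1$, $\Re w>\Theta$, $f^{(k)}(w)=0$ and $\Lambda$ is sufficiently large, then $w$ is $\varepsilon_1$-admissible.
\end{proposition}

\begin{proof} Otherwise, $\Re w-\Theta+(1-\varepsilon_1)R<\varepsilon_1$, whence $\Re w<\Theta+\varepsilon_1$ and $k<2\varepsilon_1\Lambda$. Then $\ell(w)=\Lambda+\mathcal O(\log\Lambda)$ and $k/\varepsilon_0<\Lambda/4$, which contradicts \eqref{strip}.
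\end{proof}

For the rest of the section, $P$ has the form \eqref{P}, $d\in\{1,2\}$ and $F(s)=f(1-s)$. Decreasing $\varepsilon$ only strengthens Theorems \ref{thm2} and \ref{thm3}, so we may assume that $\varepsilon\le\varepsilon_1$. By Proposition \ref{prop4}, every zero of $F^{(k)}$ considered in these theorems is then $\varepsilon$-admissible.

We shall use the following observation. Let $s_0$ be an $\varepsilon$-admissible point at which the distance from $\vartheta(s_0)$ to $\pi\mathbb Z$ is $o(1)$. The disc $|s-s_0|\le\varepsilon/4$ is $\frac\varepsilon2$-admissible, and on it \eqref{repF} and \eqref{theta} give
\begin{equation}\label{rouche}
\frac{F^{(k)}(s)}{N(s)}=\pm\sin\big(A(s-s_0)\big)+o(1).
\end{equation}
By Rouch\'e's theorem, $F^{(k)}$ has exactly one zero in this disc, counted with multiplicity, and by \eqref{rouche} this zero is $s_0+o(1)$.

We can now prove Theorem \ref{thm3}. Let $\rho$ be an $\varepsilon$-admissible zero of $F^{(k)}$. By \eqref{repF}, we have $\sin\vartheta(\rho)=o(e^{|\Im\vartheta(\rho)|})$. Since $|\sin\vartheta|\ge\sinh|\Im\vartheta|$, this forces $\vartheta(\rho)=-\pi n+o(1)$ for some integer $n$. It follows from \eqref{theta} that
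\[
\Im\rho=o(1),\qquad\rho=-\kappa-\frac{\pi n}{A}+R+o(1+R).
\]
The observation above, with $s_0=\rho$, shows that $\rho$ is simple and is the only zero within distance $\varepsilon/4$ of $\rho$. If $F$ is a constant multiple of a function that is real on the real axis, then $\overline\rho=\rho+o(1)$ is also a zero, and hence $\overline\rho=\rho$. This proves Theorem \ref{thm3}.

We turn to Theorem \ref{thm2}. If $qk$ is large, then $\Lambda$ is large for every $s$. Since $|dR/d\sigma|\le d/\Lambda^2$, the real $\frac\varepsilon2$-admissible values of $s$ form a half-line $I=(-\infty,b]$, and $b\ge1-\Theta-\frac\varepsilon2$. On $I$, we have $\Im\vartheta=o(1)$, and $\Re\vartheta$ increases with derivative $A+o(1)$. Let $\sigma_1>\sigma_2>\cdots$ be the points of $I$ at which $\Re\vartheta\in\pi\mathbb Z$. Then
\[
\sigma_1\ge b-\frac\pi A-o(1),\qquad\sigma_n-\sigma_{n+1}=\frac\pi A+o(1).
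\]
By the observation, applied with $\frac\varepsilon2$ in place of $\varepsilon$, there is exactly one zero within distance $\varepsilon/8$ of each $\sigma_n$, and it is $\sigma_n+o(1)$.

Conversely, let $\rho$ be a zero with $\Re\rho<1-\Theta$. We have seen that $\Im\rho=o(1)$ and that $\vartheta(\rho)$ is within $o(1)$ of $\pi\mathbb Z$. Moreover, $I$ contains all real points within distance $\varepsilon/4$ of $\rho$. Hence $\rho=\sigma_n+o(1)$ for some $n$, and $\rho$ is one of the zeros just found.

The real parts of these zeros decrease with $n$, so those in $\sigma<1-\Theta$ form a tail of the sequence. The first member of the tail either corresponds to $\sigma_1$ or follows a zero with real part at least $1-\Theta$. In both cases, its real part exceeds $1-\Theta-\pi/A-\varepsilon$. Since $\pi/A=2$ for Dirichlet $L$-functions, this and Theorem \ref{thm3} complete the proof of Theorem \ref{thm2}.

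\section{Application to related functions}\label{sec4}

In this section, we verify (H1)--(H3) for three further families and state the consequences for the zeros of their derivatives.

The alternating zeta function $\eta(s)=(1-2^{1-s})\zeta(s)$ is entire. Caparatta, Pauli and Saidak \cite{CPS} recently proved that $\eta'(s)$ has only real zeros in $\sigma\le0$. The higher derivatives, and the contrast with $\zeta^{(k)}(s)$, are discussed among the open problems in \cite[\S7]{CPS}. By the functional equation of $\zeta(s)$,
\[
-2^{-\frac12}\eta(1-u)=2^{u-\frac12}(2\pi)^{-u}\Gamma(u)(1-2^{-u})\zeta(u)\cdot2\sin\Big(\frac\pi2(1-u)\Big).
\]
This is the factorisation \eqref{M}--\eqref{P} with $q=2$, $\kappa=0$ and $(1-2^{-u})\zeta(u)$ in place of $L(u,\overline\chi)$. The pole at $u=1$ is permitted in Proposition \ref{propA1}, because the family consists of a single function. Sections \ref{sec2} and \ref{sec3} therefore give the following result.

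\begin{theorem}\label{thm4} Suppose that $\zeta(s)\ne0$ for $\sigma>\Theta$. Then Theorems \ref{thm1}--\ref{thm3} hold for $\eta(s)$ with $q=2$ and $\kappa=0$, including the conclusions for real characters. In particular, there is a $k_0$ such that for every $k\ge k_0$, all zeros of $\eta^{(k)}(s)$ in $\sigma<0$ are real and simple. Under the Riemann hypothesis, the same holds in $\sigma<\frac12$.
\end{theorem}

Next, let $E$ be an elliptic curve over $\mathbb Q$ of conductor $q$, and normalise its $L$-function $L(s,E)$ so that the critical line is $\sigma=\frac12$. By the modularity theorem \cite{BCDT}, this function is entire, and $q^{s/2}(2\pi)^{-s}\Gamma(s+\frac12)L(s,E)$ is invariant up to sign under $s\mapsto1-s$. The reflection formula then gives
\[
\pm L(1-u,E)=q^{u-\frac12}(2\pi)^{-2u}\Gamma(u+\tfrac12)\Gamma(u-\tfrac12)L(u,E)\cdot2\sin\big(\pi(\tfrac32-u)\big).
\]
Here $d=2$, and $P$ has the form \eqref{P} with $A=\pi$ and $\kappa=\frac12$. Hasse's bound and the convexity bound \cite[Chapter 5]{IK} supply the hypotheses of Proposition \ref{propA1}, uniformly in $E$. Condition (H3) holds with the same $r$ as for Dirichlet $L$-functions. Since $\pi/A=1$, we obtain the following theorem, which is unconditional for $\Theta=1$.

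\begin{theorem}\label{thm5} Let $0<\varepsilon\le\frac12$. There is a constant $C=C(\Theta,\varepsilon)$ with the following property. If $L(s,E)\ne0$ for $\sigma>\Theta$, $k\ge1$ and $qk\ge C$, then all zeros of $L^{(k)}(s,E)$ in $\sigma<1-\Theta$ are real and simple, and the distance between consecutive ones differs from $1$ by less than $\varepsilon$.
\end{theorem}

Finally, let $F$ be an entire function of positive degree $d$ in the Selberg class (the axioms are listed in \cite{CKS}), with gamma factor $Q^s\prod_j\Gamma(\lambda_js+\mu_j)$ and $d=2\sum_j\lambda_j$. It is shown in \cite{CKS} that, under the Riemann hypothesis for $F$, each $F^{(k)}$ has no zeros in $\sigma<\frac12$ above a height depending on $F$ and $k$. The dependence on $k$ can be removed.

\begin{theorem}\label{thm6} Let $F$ be an entire function of positive degree in the Selberg class, and suppose that $F(s)\ne0$ for $\sigma>\Theta$. There is a constant $T_0=T_0(F,\Theta)$ such that no derivative $F^{(k)}(s)$, $k\ge1$, has a zero with $\sigma<1-\Theta$ and $|t|\ge T_0$.
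\end{theorem}

\begin{proof} By the functional equation and the reflection formula, $F(1-u)$ is a constant multiple of $f=MP$, where
\[
M(u)=Q^{2u}\,\overline{F(\overline u)}\prod_j\Gamma(\lambda_ju+\overline{\mu_j})\Gamma(\lambda_ju+1-\lambda_j-\mu_j),\qquad P(u)=\prod_j\sin\big(\pi(\lambda_j(1-u)+\mu_j)\big).
\]
The function $P$ is an exponential sum with extreme frequencies $\pm A$. We take $q=1$. The Euler product and the convexity bound show that Proposition \ref{propA1} applies, which gives (H1) and (H2). In a vertical strip, $\ell(u)$ is large only when $|y|$ is large, so (H3) holds as well.

Suppose that $f^{(k)}(w)=0$, where $\Re w>\Theta$ and $y=\Im w$ is large and positive. Then $\Lambda$ is large, and $w$ is $\varepsilon_1$-admissible by Proposition \ref{prop4}. Proposition \ref{prop1} gives $\Im z_\alpha\ge\Im z_0=o(y)$ for $\alpha\le0$, and $\int_{-a}^a\Im z_\alpha\,d\alpha=o(y)$ for $0\le a\le A$. Hence, by \eqref{ratio},
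\[
\log\bigg|\frac{\Phi_{a_j}}{\Phi_{-A}}\bigg|=-\int_{-A}^{a_j}(y+\Im z_\alpha)\,d\alpha\le-(a_j+A)y+o(y),\qquad 1\le j\le J .
\]
Thus \eqref{main} reduces to $f^{(k)}(w)=c_0\Phi_{-A}(1+o(1))$ as $y\to+\infty$, uniformly in $k$, which is a contradiction. For negative $y$, the same argument shows that the term $c_J\Phi_A$ dominates.
\end{proof}

\section{Discussion}\label{sec5}

We have shown that, with finitely many exceptions, the only zeros of the derivatives of a Dirichlet $L$-function to the left of its non-trivial zeros are those of one regular chain along the real axis. We close with some comments on the scope of this result.

First, consider the strip $0<\sigma<\frac12$ under GRH. Let $q\to\infty$ and $k/\log q\to\lambda$, where $0\le\lambda<\infty$, with $\kappa$ fixed. For bounded $s$ we then have $R\to\lambda$, and by \eqref{loc} the zeros in $\sigma<\frac12$ approach points of $\lambda-\kappa+2\mathbb Z$. In view of Theorem \ref{thm2}, the strip eventually contains exactly one zero if $\lambda-\kappa$ lies in $(0,\frac12)$ modulo $2$, and none if $\lambda-\kappa$ lies in $(\frac12,2)$ modulo $2$. Both cases occur for either parity of $\chi$. The phrase ``at most one zero'' after Theorem \ref{thm2} therefore cannot be improved, and the rule for $k=1$, in which the parity alone decides, does not extend to all $k$.

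Second, for large $k$ our results say something about the whole critical strip without any hypothesis. Take $\Theta=1$ and $\varepsilon=\frac14$. Then $\mathcal D_\varepsilon$ contains every point with $\sigma\le1$ and $R\ge2$. Hence, when $qk$ is large, all zeros of $L^{(k)}(s,\chi)$ with
\[
0\le\sigma\le1,\qquad|t|\le q^{-1}e^{k/2}-k-1
\]
are simple and lie within distance $\frac14$ of the real axis. They are real if $\chi$ is real.

Third, the assumption that $f$ is entire enters through Cauchy's formula \eqref{cauchy}. For $\zeta(s)$, the circle may enclose the pole, whose residue would have to be added to \eqref{main}. Our theorems make no assertion about that case.

Finally, we have not determined the exceptional pairs $(\chi,k)$, nor whether any non-real zero actually occurs in $\sigma<0$ for a real character. The constants in Theorems \ref{thm2}--\ref{thm4} are effective, since no bound for Siegel zeros is used, but we have not evaluated them. In particular, the reality of the zeros of $\eta^{(k)}(s)$ in the left half-plane remains open for $2\le k<k_0$. By Theorem \ref{thm4}, any counterexample lies in a fixed bounded set.

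\appendix

\section{Auxiliary bounds}\label{appa}

In this appendix, we prove the two estimates used above. The first collects standard bounds in the form required in Section \ref{sec2}. Its main step is Littlewood's argument for $\log\zeta(s)$ (cf. \cite[Theorem 14.2]{Titchmarsh}).

\begin{proposition}\label{propA1} Fix $\beta>0$, $\lambda_j>0$ and complex $\nu_j$ $(1\le j\le m)$ with $\sum_j\lambda_j=d$ and $\sum_j(\Re\nu_j-\frac12)=-\frac d2$. Consider a family of functions $f=MP$, with $P$ as in Section \ref{sec2} and
\[
M(u)=q^{u-\frac12}\beta^uD(u)\prod_{j=1}^m\Gamma(\lambda_ju+\nu_j).
\]
Suppose that, uniformly in the family,
\begin{itemize}
\item[(a)] $f$ is entire of finite order and is bounded for $x\le-1$;
\item[(b)] a branch of $\log D(u)$ is holomorphic and $\mathcal O(2^{-x})$ for $x\ge2$;
\item[(c)] for $x>\Theta$, the gamma factors have no poles, and $D$ is holomorphic, zero-free and satisfies $\log|D(u)|\le\mathcal O(\ell(u))$.
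\end{itemize}
Then {\rm(H1)} and {\rm(H2)} hold. If the family consists of one function, {\rm(c)} is needed only outside a bounded set.
\end{proposition}

\begin{proof} Fix a small $\delta>0$ and write $\ell=\ell(u)$. In the case of one function, we may assume that $|u|$ is large, since $f$ is bounded on bounded sets.

Suppose that $\Theta+\delta\le x\le3$, and consider discs centred at $3+iy$. By (b), (c) and the Borel--Carath\'eodory theorem, $\log D=\mathcal O(\ell)$ on the disc of radius $3-\Theta-\frac\delta4$. By (b), $\log D=\mathcal O(1)$ on the disc of radius $1$. Hadamard's three circles theorem gives $\log D=\mathcal O(\ell^{1-c})$ on the disc of radius $3-\Theta-\frac\delta2$, for some $c=c(\delta)\in(0,1)$. By Cauchy's estimate, $D'(u)/D(u)=\mathcal O(\ell^{1-c})$. For $x\ge3$, both $\log D$ and $D'/D$ are $\mathcal O(2^{-x})$ by (b).

For $x\ge\Theta+\delta$, Stirling's formula \cite[\S5.11]{NIST} and the inequality $|y|(\frac\pi2-|\arg u|)\le x$ give
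\[
\frac{\Gamma'}{\Gamma}(\lambda_ju+\nu_j)=\log(\lambda_ju)+\mathcal O\Big(\frac1{|u|}\Big)
\]
and
\[
\log|\Gamma(\lambda_ju+\nu_j)|+\frac\pi2\lambda_j|y|=(\lambda_jx+\Re\nu_j-\tfrac12)\log|u|+\mathcal O(x).
\]
Summing over $j$, we obtain $h(u)=\ell+\mathcal O(\ell^{1-c})$, $h(u)-h^*(u)=\mathcal O(\ell^{1-c}/x)$ and
\begin{equation}\label{logM}
\log|M(u)|+A|y|=(x-\tfrac12)\ell+\mathcal O(x+\ell^{1-c}).
\end{equation}
This proves (H1).

Since $P(u)=\mathcal O(e^{A|y|})$, formula \eqref{logM}, with $\frac\delta2$ in place of $\delta$, shows that
\[
\log|f(u)|\le\Big(x-\frac12+\frac\delta2\Big)\ell+\mathcal O(x)\quad\text{for }x\ge\Theta+\frac\delta2 .
\]
This gives (H2) in that half-plane. For $x\le-1$, (H2) follows from (a). In the strip between them, it follows from the Phragm\'en--Lindel\"of principle applied to $f(u)(q(u+3)^d)^{-(\Theta-\frac12+\delta)}$, which is uniformly bounded on both edges.
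\end{proof}

The second estimate rests on the differentiated Poisson--Jensen formula, in the form used by Heath-Brown \cite[Lemma 3.2]{HB}.

\begin{proposition}\label{propA2} There is an absolute constant $C_0$ with the following property. Let $r,\ell>0$, $B\ge0$ and $K\in\mathbb R$. Suppose that $g$ is holomorphic for $|z|\le2r$, has no zeros there with $\Re z\ge0$, and satisfies
\[
\log|g(z)|\le K+\ell\max(\Re z,0)\quad(|z|\le2r),\qquad\log|g(r)|\ge K+\ell r-B .
\]
Then
\[
\Re\frac{g'(0)}{g(0)}\ge\frac\ell2-\frac{C_0B}{r}.
\]
\end{proposition}

\begin{proof} Differentiating the Poisson--Jensen formula at the origin gives
\[
\Re\frac{g'(0)}{g(0)}=\frac1{\pi r}\int_{-\pi}^{\pi}\log|g(re^{i\theta})|\cos\theta\,d\theta-\sum_{|\rho|<r}\Big(\frac1{|\rho|^2}-\frac1{r^2}\Big)\Re\rho ,
\]
where $\rho$ runs over the zeros of $g$. Each zero has $\Re\rho<0$, so the zeros make a non-negative contribution. The function
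\[
v(z)=K+\ell\max(\Re z,0)-\log|g(z)|
\]
is non-negative in the disc, and $-v(re^{i\theta})\cos\theta\ge0$ on the left semicircle. It follows that
\begin{equation}\label{pj}
\Re\frac{g'(0)}{g(0)}\ge\frac\ell2-\frac1{\pi r}\int_{-\pi/2}^{\pi/2}v(re^{i\theta})\cos\theta\,d\theta .
\end{equation}

Now $v$ is harmonic in the half-disc $|z|<2r$, $\Re z>0$, and $v(r)\le B$. By Harnack's inequality, there is an absolute constant $C_0$ such that $v\le C_0B$ on the compact set $|z|\le\frac32r$, $\Re z\ge\frac14r$. This gives $v(re^{i\theta})\cos\theta\le C_0B$ when $\cos\theta\ge\frac14$.

If $0<\cos\theta<\frac14$, we apply Harnack's inequality in the open disc of radius $\frac14r$ centred at $z_0=\frac14r+ir\sin\theta$. This disc lies in the half-disc, and $re^{i\theta}$ is at distance $r\cos\theta$ from its boundary. Hence
\[
v(re^{i\theta})\le\frac{v(z_0)}{2\cos\theta}\le\frac{C_0B}{2\cos\theta}.
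\]
The integrand in \eqref{pj} is therefore at most $C_0B$ throughout, and the proposition follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} H. Akatsuka, A. I. Suriajaya, Zeros of the first derivative of Dirichlet $L$-functions, \emph{J. Number Theory} \textbf{184} (2018), 300--329.

\bibitem{BCDT} C. Breuil, B. Conrad, F. Diamond, R. Taylor, On the modularity of elliptic curves over $\mathbb Q$: wild $3$-adic exercises, \emph{J. Amer. Math. Soc.} \textbf{14} (2001), 843--939.

\bibitem{CPS} T. Caparatta, S. Pauli, F. Saidak, Contributions to the theory of the Euler eta function, arXiv:2608.24765.

\bibitem{CKS} S. Chaubey, S. S. Khurana, A. I. Suriajaya, Zeros of derivatives of $L$-functions in the Selberg class on $\Re(s)<1/2$, arXiv:2202.12126.

\bibitem{FP} R. Farr, S. Pauli, More zeros of the derivatives of the Riemann zeta function on the left half plane, in \emph{Topics from the 8th Annual UNCG Regional Mathematics and Statistics Conference}, Springer, New York, 2013.

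\bibitem{GS} F. Ge, A. I. Suriajaya, Note on the number of zeros of $\zeta^{(k)}(s)$, arXiv:2007.14617.

\bibitem{Hayman} W. K. Hayman, A generalisation of Stirling's formula, \emph{J. Reine Angew. Math.} \textbf{196} (1956), 67--95.

\bibitem{HB} D. R. Heath-Brown, Zero-free regions for Dirichlet $L$-functions, and the least prime in an arithmetic progression, \emph{Proc. London Math. Soc.} (3) \textbf{64} (1992), 265--338.

\bibitem{IK} H. Iwaniec, E. Kowalski, \emph{Analytic Number Theory}, American Mathematical Society, Providence, RI, 2004.

\bibitem{Ki} H. Ki, The Riemann $\Xi$-function under repeated differentiation, \emph{J. Number Theory} \textbf{120} (2006), 120--131.

\bibitem{LM} N. Levinson, H. L. Montgomery, Zeros of the derivatives of the Riemann zeta-function, \emph{Acta Math.} \textbf{133} (1974), 49--65.

\bibitem{MV} H. L. Montgomery, R. C. Vaughan, \emph{Multiplicative Number Theory I. Classical Theory}, Cambridge University Press, Cambridge, 2007.

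\bibitem{NIST} F. W. J. Olver, D. W. Lozier, R. F. Boisvert, C. W. Clark (eds.), \emph{NIST Handbook of Mathematical Functions}, Cambridge University Press, New York, 2010.

\bibitem{OpenAI} OpenAI, The quasi-Riemann hypothesis: a zero-free half-plane $\Re s>7/8$, preprint, 2026, \texttt{github.com/openai/math}.

\bibitem{Speiser} A. Speiser, Geometrisches zur Riemannschen Zetafunktion, \emph{Math. Ann.} \textbf{110} (1935), 514--521.

\bibitem{Titchmarsh} E. C. Titchmarsh, \emph{The Theory of the Riemann Zeta-Function}, 2nd ed., revised by D. R. Heath-Brown, Clarendon Press, Oxford, 1986.

\bibitem{Y1} C. Y. Y{\i}ld{\i}r{\i}m, Zeros of derivatives of Dirichlet $L$-functions, \emph{Turkish J. Math.} \textbf{20} (1996), 521--534.

\bibitem{Y2} C. Y. Y{\i}ld{\i}r{\i}m, Zeros of $\zeta''(s)$ \& $\zeta'''(s)$ in $\sigma<\frac12$, \emph{Turkish J. Math.} \textbf{24} (2000), 89--108.

\end{thebibliography}

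\end{document}
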